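# Exact Bounds and Spin Expansion for the Shadow Area of Rotating Hořava Black Holes

Claude

*Autonomous unpublished manuscript*

## Abstract

Null geodesics of the rotating Hořava black hole do not separate, and the anomalous increase of its shadow area with spin has so far rested on an approximate separation and on ray tracing. Here the full geodesic equations are treated analytically. For every spin $0\le a\le1$, every Lorentz violation (LV) factor $\zeta\ge1$ and every inclination $\theta_o$, the shadow is proved to lie between two explicit separable shadows. The inner one is the known approximation, which is therefore a lower bound. The exact fourth-order coefficient of the area is derived, and it contains a positive term that the approximation misses. For $\zeta\le4$, the area is proved to exceed the Schwarzschild value whenever $a\sqrt\zeta\sin\theta_o\ge1.9$. At finite distance, the second-order coefficient is obtained in closed form for any rotationally symmetric camera. Its positive sign in stereographic images is an effect of the projection: for $\zeta\le4$, the solid angle of the shadow decreases at second order for every zero angular momentum observer outside the photon sphere.

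## 1 Introduction

Horizon scale imaging has made the black hole shadow a practical test of strong gravity [1, 2]. The area of the shadow is a convenient measure of its size, since it requires no choice of center or reference points. For the Kerr black hole and several charged generalizations, rotation makes the shadow smaller at fixed mass [3]. A shadow that grows with spin is therefore a qualitative departure from the familiar behavior.

Analytical work on rotating shadows relies mostly on the Carter constant [4, 5]. This includes recent spin expansions [6] and first-order formulas for deformations of Kerr [7]. Without separability, the edge of the shadow is set by invariant manifolds of bound photon orbits [8, 9]. These are usually found numerically, or by linearizing about a critical ray [10]. Dropping the non-separable terms can give a good approximation [11], but it determines neither the size nor the sign of the error.

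Hořava gravity [12] provides an exact example of this difficulty. Its low energy sector admits the rotating solution of Devecioğlu and Park [13], in which the frame dragging of Kerr is multiplied by $\sqrt\zeta$. Those authors showed that the Hamilton-Jacobi equation does not separate, and they argued for the physical bound $\zeta\le4$. Shadows and disk images were later computed by ray tracing [14, 15].

The closest earlier work is that of Zhou, Wang, Guo and Liu [16], who replaced the non-separable term by its value on the axis. The same replacement was made for scalar waves in Ref. [17], where the omitted term was noted to be of order $a^4$. Within this approximation, and in agreement with ray tracing, Ref. [16] found that the shadow area can increase with spin. At infinity the increase was traced to the fourth-order term of the spin expansion. At finite distance it was traced to the second-order term, which was given as a large distance series and in tabulated form, and whose dependence on $\zeta$ was attributed to photon dynamics alone.

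Three questions are left open. The approximate shadow has no proved relation to the true one. The omitted term has the same order as the coefficient responsible for the anomaly. Finally, an area measured at finite distance may depend on the camera. All three are settled below, by following the Carter quantity as a function of radius instead of assuming that it is conserved.

Sec. 2 establishes two properties of the exact photon potential, and Sec. 3 uses them to enclose the shadow. Sec. 4 treats the area at infinity and at finite distances, and Sec. 5 concludes. The longer derivations are in the appendices. Geometrized units with unit mass parameter are used, and photons follow null geodesics of the metric, as in Refs. [14–16].

## 2 Rotating Hořava spacetime and exact photon dynamics

The line element is [13]

$$
ds^2=-\frac{\rho^2\Delta}{\Sigma^2}dt^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2+\frac{\Sigma^2u}{\rho^2}(d\phi-\omega\,dt)^2,\qquad \omega=\frac{2ar\sqrt\zeta}{\Sigma^2}, \tag{2.1}
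$$

where

$$
u=\sin^2\theta,\quad P=r^2+a^2,\quad \Delta=P-2r,\quad \rho^2=P-a^2u,\quad \Sigma^2=P^2-a^2\Delta u .
$$

Throughout, $0\le a\le1$, $\zeta\ge1$ and $r>r_+=1+\sqrt{1-a^2}$.

Consider a photon of unit energy and angular momentum $\lambda$, and put $\ell=a\sqrt\zeta\,\lambda$ and $\Pi=\sqrt\Delta\,p_r$. After multiplication by $\rho^2$, the null condition becomes

$$
\Pi^2+K=U(r,u),\qquad K=p_\theta^2+\frac{\lambda^2}{u}+a^2u, \tag{2.2}
$$

with

$$
U(r,u)=\frac{P^2-4r\ell+\ell^2/\zeta}{\Delta}+\Big(1-\frac1\zeta\Big)\frac{4r^2\ell^2}{\Delta\Sigma^2}. \tag{2.3}
$$

For $\zeta=1$ the quantity $K$ is conserved, and $K-\lambda^2-a^2$ is the Carter constant. For $\zeta>1$ it generally varies along the ray. In Mino time [18] the Hamiltonian is $\frac12(\Pi^2+K-U)$, so that

$$
\dot r=\sqrt\Delta\,\Pi,\qquad \dot\Pi=\tfrac12\sqrt\Delta\,\partial_rU . \tag{2.4}
$$

The motion in $(r,\theta)$ is reversible at fixed $\lambda$. The same equations therefore govern a ray traced backward from the observer.

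The axial and equatorial values of the potential are denoted by $U_{\rm in}(r)=U(r,0)$ and $U_{\rm out}(r)=U(r,1)$. The approximation of Ref. [16] replaces $U$ by

$$
U_{\rm in}=\frac{(P-2r\ell/P)^2}{\Delta}+\frac{\ell^2}{\zeta}\,\frac{P+2r}{P^2}, \tag{2.5}
$$

and so omits

$$
W(r,u)=U-U_{\rm in}=\frac{4(\zeta-1)a^4\lambda^2r^2u}{P^2\Sigma^2}. \tag{2.6}
$$

Two properties of $U$ take the place of separability. The first follows from

$$
\partial_uU=\Big(1-\frac1\zeta\Big)\frac{4a^2\ell^2}{X^2},\qquad X=\frac{\Sigma^2}{r}=r^3+a^2(2-u)r+2a^2u+\frac{a^4(1-u)}{r}. \tag{2.7}
$$

Since $r>1\ge a$, the function $X$ increases with $r$. Hence $\partial_uU\ge0$ and $\partial_r\partial_uU\le0$, and integration over $u$ gives

$$
0\le W(r,u)\le W(r,1),\qquad 0\le-\partial_rW(r,u)\le-\partial_rW(r,1). \tag{2.8}
$$

In particular, $\partial_rU\ge U_{\rm out}'$ at every latitude.

The second property, proved in Appendix A, is

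$$
\partial_r(\Delta\,\partial_rU)>0\qquad\text{for all }\lambda\text{ and all }u\in[0,1]. \tag{2.9}
$$

At fixed $u$, the derivative $\partial_rU$ thus changes sign at most once, and it is positive at large $r$. There is consequently a unique radius $r_{\rm in}(\lambda)\ge r_+$ below which $U_{\rm in}'<0$ and above which $U_{\rm in}'>0$. The radius $r_{\rm out}(\lambda)$ is defined likewise. The two critical values

$$
K_{\rm in}(\lambda)=\inf_{r>r_+}U_{\rm in},\qquad K_{\rm out}(\lambda)=\inf_{r>r_+}U_{\rm out}
$$

then satisfy

$$
0\le K_{\rm out}-K_{\rm in}\le W(r_{\rm in},1). \tag{2.10}
$$

## 3 Construction of inner and outer bounds on the shadow

Let a ray leave $(r_o,\theta_o)$ with $\Pi<0$, and let $K_o$ and $W_o$ be the initial values of $K$ and $W$. Until the first radial turning point, $r$ is a valid parameter, and Eq. (2.4) gives $d\Pi^2/dr=\partial_rU$. Therefore

$$
\Pi^2(r)=U_{\rm in}(r)-K_o+W_o-\int_r^{r_o}\partial_rW\big(r',u(r')\big)\,dr'. \tag{3.1}
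$$

The polar motion $u(r')$ is unknown, but Eq. (2.8) bounds its effect however long the ray stays near the photon shell:

$$
U_{\rm in}(r)-K_o\le\Pi^2(r)\le U_{\rm out}(r)-K_o . \tag{3.2}
$$

Suppose first that $K_o<K_{\rm in}$. Then $\Pi^2$ stays above a positive constant, so the ray never turns and $r\to r_+$. The ray is captured.

Suppose next that $K_o>K_{\rm out}$ and $r_o>r_{\rm out}$. Choose $r_*\in(r_{\rm out},r_o)$ with $U_{\rm out}(r_*)<K_o$. By Eq. (3.2), the ingoing ray cannot reach $r_*$. Throughout $r\ge r_*$ one has $\dot\Pi\ge\frac12\sqrt\Delta\,U_{\rm out}'$, which is bounded below by a positive constant. Thus $\Pi$ becomes positive in finite time and keeps increasing. The ray turns exactly once and escapes. A ray that starts at $r_o>r_{\rm out}$ with $\Pi\ge0$ escapes for the same reason.

### 3.1 Shadow at infinity

The equations of motion are regular at infinity in the variable $w=1/r$. Indeed, $\dot w^2=w^4\Delta(U-K)$ is smooth and equals one at $w=0$, while $W=O(w^6)$. The two criteria therefore apply with $r_o=\infty$ and $W_o=0$.

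Write $s=\sin\theta_o$. An observer on the axis receives only rays with $\lambda=0$ and sees exactly the Kerr shadow, so $s>0$ may be assumed. In the Bardeen coordinates $x=-\lambda/s$ and $y=p_\theta$ [5],

$$
K_o=x^2+y^2+a^2s^2,\qquad \ell=-jx,\qquad j\equiv a\sqrt\zeta\,\sin\theta_o . \tag{3.3}
$$

Let $\mathcal S$ be the true shadow, namely the set of points whose backward rays tend to the horizon. Define

$$
\mathcal S_{\rm in}=\{K_o<K_{\rm in}(-sx)\},\qquad \mathcal S_{\rm out}=\{K_o\le K_{\rm out}(-sx)\}.
$$

The two criteria give, for these sets and their areas,

$$
\boxed{\ \mathcal S_{\rm in}\subseteq\mathcal S\subseteq\mathcal S_{\rm out},\qquad \mathcal A_{\rm in}\le\mathcal A\le\mathcal A_{\rm out}\ } \tag{3.4}
$$

for all $0\le a\le1$, $\zeta\ge1$ and $\theta_o$. The same inclusions hold if the shadow is defined by the failure to escape.

The set $\mathcal S_{\rm in}$ is the approximate shadow of Ref. [16]. That approximation therefore never overestimates the area, and Eq. (2.10) bounds its error at each point of the curve.

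The inner set, together with the curve $K_o=K_{\rm in}$, is convex. To see this for $a>0$, use Eq. (2.5) to write $K_o\le K_{\rm in}$ as

$$
\Big[1-\frac{a^2s^2(P+2r)}{P^2}\Big]x^2+y^2+a^2s^2\le\frac{(P+2jrx/P)^2}{\Delta}\quad\text{for all }r>r_+ . \tag{3.5}
$$

The bracket is nonnegative because $P+2r\le2P$ and $2a^2\le P$, so the left side is positive. Hence $P+2jrx/P$ cannot vanish, and it keeps the positive sign it has at large $r$. After square roots are taken, each inequality bounds a convex function of $(x,y)$ by an affine one. The set is thus an intersection of convex sets.

### 3.2 Shadow at finite distance

At finite $r_o$, ingoing rays can still be labelled by $x=-\lambda/s$ and $y=p_\theta$, and Eq. (3.3) is unchanged. Fix $r_o>3$ and $\zeta$, and let $a$ be small. Every photon at the observer then has positive energy and bounded $\lambda$. Hence $r_{\rm out}=3+O(a)<r_o$, and the inclusions in Eq. (3.4) hold with the same two sets.

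A zero angular momentum observer (ZAMO) measures the photon energy $\Sigma(1+\omega sx)/(\rho\sqrt\Delta)$. The two transverse direction cosines are therefore

$$
n_x=\frac{\rho^2\sqrt\Delta}{\Sigma^2}\,\frac{x}{1+\omega sx},\qquad n_y=\frac{\sqrt\Delta}{\Sigma}\,\frac{y}{1+\omega sx}, \tag{3.6}
$$

with the metric functions evaluated at the observer. This map carries the enclosure to the observer's sky.

## 4 Investigation of the exact shadow area

### 4.1 Shadow area at infinity

#### 4.1.1 Calculation of the fourth-order coefficient

Fix $\zeta$ and $\theta_o$, and write $(x,y)=b(\cos\psi,\sin\psi)$. The inequality $K_o\le U_{\rm out}(3)$ shows that $\mathcal S_{\rm out}$ stays bounded as $a\to0$. By Eq. (2.10), the fate of a ray is then undecided only in a band of width $O(a^4)$, on which $b^2=27+O(a)$.

The inner area, derived in Appendix B in agreement with Ref. [16], is

$$
\mathcal A_{\rm in}=27\pi-\frac{3\pi}{2}(2-s^2)a^2+c_4^{\rm in}a^4+O(a^6), \tag{4.1}
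$$

$$
c_4^{\rm in}=\pi\Big[\frac23\zeta^2s^4-\frac{\zeta s^2(12+37s^2)}{54}+\frac{19s^4+48s^2-96}{216}\Big]. \tag{4.2}
$$

The cancellation of $\zeta$ at second order is thus a property of the true shadow as well. At fourth order, the edge must be located inside the band.

Fix a small $\delta>0$. On $r\ge3+\delta$, the rays in the band converge as $a\to0$ to the critical Schwarzschild rays with the same $\psi$. The convergence is uniform in $\psi$, because the equations depend smoothly on the parameters and the limiting rays have no turning point on this compact interval of $w$. Let $u_\psi(r)$ be the value of $\sin^2\theta$ on the limiting ray.

By Eq. (2.6), $-a^{-4}r^7\partial_rW$ tends uniformly to $24(\zeta-1)\lambda^2u$. Moreover, $\lambda^2\to27s^2\cos^2\psi$. Hence

$$
J_\delta\equiv-\int_{3+\delta}^\infty\partial_rW\,dr=a^4\big[\mathcal M(\psi)+O(\delta)+o(1)\big], \tag{4.3}
$$

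where $o(1)$ refers to $a\to0$ at fixed $\delta$ and, with $z=3/r$,

$$
\mathcal M(\psi)=\frac4{27}(\zeta-1)s^2\cos^2\psi\int_0^1u_\psi\,d(z^6). \tag{4.4}
$$

On the remainder of the ingoing leg, Eqs. (3.1) and (2.8) give

$$
U_{\rm in}-K_o+J_\delta\le\Pi^2\le U_{\rm out}-W(3+\delta,1)-K_o+J_\delta . \tag{4.5}
$$

The two arguments of Sec. 3 can now be restarted from $r=3+\delta$. The ray is captured if $K_o-K_{\rm in}<J_\delta$. In view of Eq. (2.10), it escapes if

$$
K_o-K_{\rm in}>J_\delta+W(r_{\rm in},1)-W(3+\delta,1)=J_\delta+O(\delta a^4).
$$

Letting first $a\to0$ and then $\delta\to0$ places the transition at $K_o-K_{\rm in}=a^4\mathcal M(\psi)+o(a^4)$, uniformly in $\psi$. At fixed $\psi$ one has $\partial(K_o-K_{\rm in})/\partial(b^2)=1+O(a)$, and therefore

$$
\mathcal A-\mathcal A_{\rm in}=\frac{a^4}{2}\int_0^{2\pi}\mathcal M(\psi)\,d\psi+o(a^4). \tag{4.6}
$$

A Schwarzschild ray lies in a plane containing the line of sight. If $\chi$ is the angle swept from infinity, then $\cos\theta=\cos\theta_o\cos\chi\pm s\sin\psi\sin\chi$, so that

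$$
\frac1\pi\int_0^{2\pi}u_\psi\cos^2\psi\,d\psi=s^2+\Big(1-\frac54s^2\Big)\sin^2\chi .
$$

Only one radial integral remains. It is evaluated in Appendix B:

$$
\gamma\equiv\int_0^1\sin^2\chi\,d(z^6)=\frac3{22}+\frac{108}{11}\sum_{n=1}^\infty\frac{(-1)^{n-1}n\,(2-\sqrt3)^n}{n^2+4}\approx0.52165. \tag{4.7}
$$

The true area is consequently

$$
\boxed{\ \begin{aligned}\mathcal A&=27\pi-\frac{3\pi}2(2-s^2)a^2+c_4a^4+o(a^4),\\ c_4&=c_4^{\rm in}+\frac{2\pi}{27}(\zeta-1)s^2\Big[\gamma+\Big(1-\frac{5\gamma}4\Big)s^2\Big].\end{aligned}\ } \tag{4.8}
$$

The new term is positive whenever $\zeta>1$ and $s>0$. At $\theta_o=80^\circ$ it raises the coefficient from $2.017$ to $2.211$ for $\zeta=2$, and from $20.253$ to $20.835$ for $\zeta=4$. Through $\gamma$, it depends on the whole path between the photon sphere and the observer.

#### 4.1.2 Proof of the anomalous increase at infinity

By Eq. (4.8), $\mathcal A<27\pi$ at small nonzero spin. A truncated series cannot show that the area later exceeds $27\pi$, since this happens at finite $a$. The inner bound holds at every spin and can be used instead.

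Let $1\le\zeta\le4$, so that $j\le2$. Regard $K_{\rm in}$ as a function of $\ell$, and let $K_*(\ell)$ be its value for $a=1$ and $\zeta=4$. Appendix A shows that

$$
K_{\rm in}\ge K_*(\ell)\qquad\text{for }-16\le\ell\le2 . \tag{4.9}
$$

A single curve therefore controls the whole parameter range. For $a=1$ and $\zeta=4$, the condition $U_{\rm in}'=0$ reads

$$
P(r^2-2r-1)+2(r+1)\ell-\frac{\ell^2}4\Big[1+\frac{12r(2r^3-r^2+1)}{P^3}\Big]=0 .
$$

One root, and the corresponding value of the potential, are

$$
\ell=\frac{2P(1+2r-r^2)}{2(r+1)+(r-1)\sqrt{r^2+3(3r^2-1)^2/P^2}},\qquad K_*=\frac{(P-2r\ell/P)^2}{(r-1)^2}+\frac{\ell^2(r+1)^2}{4P^2}. \tag{4.10}
$$

Equation (2.9) guarantees that this stationary value is the global minimum. Table 1 lists Eq. (4.10) at thirteen radii, together with

$$
y_i=\sqrt{K_*(\ell_i)-1-(\ell_i/1.9)^2},\qquad x_i=\begin{cases}-\ell_i/2,&\ell_i\ge0,\\ -\ell_i/1.9,&\ell_i<0.\end{cases}
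$$

**Table 1.** Data for the inscribed polygon, obtained by substitution in Eq. (4.10).

| $r$ | $\ell_i$ | $K_*$ | $x_i$ | $y_i$ |
|---|---|---|---|---|
| 1.1 | 1.984 | 6.416 | −0.992 | 2.080 |
| 1.5 | 1.696 | 11.772 | −0.848 | 3.158 |
| 2 | 0.971 | 17.923 | −0.485 | 4.082 |
| $1+\sqrt2$ | 0 | 23.314 | 0 | 4.724 |
| 3 | −2.125 | 31.963 | 1.118 | 5.451 |
| 3.4 | −4.177 | 38.672 | 2.198 | 5.731 |
| 3.7 | −6.071 | 44.152 | 3.195 | 5.740 |
| 4 | −8.287 | 50.019 | 4.362 | 5.477 |
| 4.2 | −9.951 | 54.148 | 5.238 | 5.071 |
| 4.4 | −11.768 | 58.449 | 6.194 | 4.369 |
| 4.6 | −13.740 | 62.924 | 7.232 | 3.102 |
| 4.7 | −14.786 | 65.226 | 7.782 | 1.915 |
| 4.75 | −15.323 | 66.393 | 8.065 | 0.594 |

Suppose that $j\ge1.9$. For $\ell_i\ge0$, the points $(-\ell_i/j,\pm y_i)$ satisfy $K_o\le K_{\rm in}$, by Eq. (4.9) and $a^2s^2\le1$. For $\ell_i<0$, the points $(x_i,\pm y_i)$ have $\ell\le\ell_i$. They satisfy the same inequality, because $U_{\rm in}$ grows as a negative $\ell$ decreases.

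By convexity, $\mathcal A_{\rm in}$ is at least the area of the polygon through these points. That area is smallest at $j=2$, where it equals

$$
\sum_{i=1}^{12}(x_{i+1}-x_i)(y_i+y_{i+1})\approx85.12 .
$$

An error of $10^{-3}$ in every entry changes this sum by less than $0.05$. Since $27\pi<84.83$,

$$
\boxed{\ \mathcal A>85>27\pi\qquad\text{whenever }\zeta\le4\text{ and }a\sqrt\zeta\,\sin\theta_o\ge1.9 .\ } \tag{4.11}
$$

For example, at $\zeta=4$ and $\theta_o=80^\circ$, the true area lies below the Schwarzschild value at small spin and above it for all $0.965\le a\le1$.

A simpler bound holds for every $\zeta\ge1$. Put $R^2=P^2/\Delta-1$. From $\Delta\le P-1$ and $\Delta\le r^2$ it follows that $R^2\ge P\ge P\sqrt\Delta/r$. For $x>0$, Eq. (2.5) and the inequality of arithmetic and geometric means then give

$$
U_{\rm in}-1\ge\Big(R+\frac{2jx}{R^2}\Big)^2\ge9\Big(\frac{jx}2\Big)^{2/3}.
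$$

Thus $\mathcal S_{\rm in}$ contains the lobe $b^2<\frac{27}2j\cos\psi$, whose area yields

$$
\mathcal A\ge\frac{27}{2}\,a\sqrt\zeta\,\sin\theta_o . \tag{4.12}
$$

If $\zeta$ is not restricted, the anomaly therefore occurs at every nonzero spin and every inclination off the axis once $\zeta$ is large enough, and the area is unbounded.

### 4.2 Shadow area at finite distances

#### 4.2.1 Calculation of the second-order coefficient in closed form

In this subsection $r>3$ denotes the radius of the ZAMO. Let $\Theta$ be the angle from the inward radial direction, let $\Psi$ be the polar angle of $(n_x,n_y)$, and put $q=\sin^2\Theta=n_x^2+n_y^2$. A rotationally symmetric camera places this direction at image radius $\sqrt{F(q)}$, where $F$ is smooth, $F(0)=0$ and $F'>0$. With $\mu=\sqrt{1-q}$, three standard choices are

$$
F_{\rm ster}=\frac{4(1-\mu)}{1+\mu},\qquad F_\Omega=2(1-\mu),\qquad F_{\rm orth}=q .
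$$

The first is the stereographic camera of Refs. [16, 19]. The second makes the image area equal to the solid angle, and the third is orthographic.

By Sec. 3.2, replacing $\mathcal S$ with $\mathcal S_{\rm in}$ changes the image area only by $O(a^4)$. That area is then $\pi\langle F(q)\rangle$, where the brackets denote the average over $\Psi$ along the edge. At $a=0$ the edge lies at $q_0=27f/r^2$, with $f=1-2/r$. Hence

$$
\mathcal A_F=\pi\Big[F+F'\langle q-q_0\rangle+\tfrac12F''\langle(q-q_0)^2\rangle\Big]+O(a^3), \tag{4.13}
$$

where $F$ and its derivatives are evaluated at $q_0$.

To first order the edge is $b^2=27+4jx$ (Appendix B), which is a circle centered at $x=2j$. Also $\omega s=2j/r^3+O(a^3)$. Equation (3.6) therefore gives $q/q_0=1+4jx(1/27-1/r^3)+O(a^2)$, and

$$
\langle(q-q_0)^2\rangle=\frac8{27}\,q_0^2\,j^2\Big(1-\frac{27}{r^3}\Big)^2+O(a^3). \tag{4.14}
$$

The quantity $\pi\langle q\rangle$ is the area in the $(n_x,n_y)$ plane. From the Jacobian of Eq. (3.6),

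$$
\pi\langle q\rangle=\frac{\rho^2\Delta}{\Sigma^3}\int_{\mathcal S_{\rm in}}\frac{dx\,dy}{(1+\omega sx)^3}=\frac{\rho^2\Delta}{\Sigma^3}\,\mathcal A_{\rm in}\Big(1-\frac{12j^2}{r^3}+\frac{162j^2}{r^6}\Big)+O(a^3). \tag{4.15}
$$

The last step uses the leading order means of $x$ and $x^2$ over the displaced disk, which are $2j$ and $27/4$. The prefactor is

$$
\frac{\rho^2\Delta}{\Sigma^3}=\frac f{r^2}\Big[1+\frac{a^2}{r^2}\Big(\frac1f-2-s^2+\frac32fs^2\Big)\Big]+O(a^4).
$$

Odd powers of $a$ cancel by the symmetry $(a,x)\to(-a,-x)$. Combining Eqs. (4.1) and (4.13)–(4.15) gives

$$
\boxed{\ \frac{\mathcal A_F}{\pi F}=1+\frac{q_0F'}{F}\big(\mathcal B+\zeta s^2\,\mathcal D_F\big)\,a^2+O(a^4),\ } \tag{4.16}
$$

where

$$
\mathcal B=-\frac{(r-3)\big[(2-s^2)(r^3+r^2+12r)+36s^2\big]}{18r^3(r-2)}, \tag{4.17}
$$

$$
\mathcal D_F=\frac4{27}\,\frac{q_0F''}{F'}\Big(1-\frac{27}{r^3}\Big)^2-\frac{12}{r^3}+\frac{162}{r^6}. \tag{4.18}
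$$

No expansion in $1/r$ has been made. Since $\mathcal B<0$, the second-order coefficient is positive precisely when $\mathcal D_F>0$ and $\zeta$ exceeds

$$
\zeta_c=-\frac{\mathcal B}{s^2\,\mathcal D_F}. \tag{4.19}
$$

#### 4.2.2 Origin of the second-order increase at finite distances

For the stereographic camera, with $\mu$ evaluated at $q_0$,

$$
\frac{q_0F'}F=\frac1\mu,\qquad \frac{q_0F''}{F'}=\frac{(1-\mu)(1+3\mu)}{2\mu^2}.
$$

Equation (4.16) then reproduces the large distance series of Ref. [16]. At $r=6$ and $\theta_o=80^\circ$ it gives $\zeta_c=1.421$ and the first row of Table 2, which match the values reported there. The other two rows describe the same shadow seen by the same observer.

**Table 2.** The coefficient of $a^2$ in Eq. (4.16) at $r=6$ and $\theta_o=80^\circ$.

| Measure | $\zeta=1$ | $\zeta=2$ | $\zeta=4$ | $\zeta_c$ |
|---|---|---|---|---|
| Stereographic area | −0.0298 | +0.0410 | +0.1826 | 1.421 |
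| Solid angle | −0.0804 | −0.0750 | −0.0642 | 15.84 |
| Orthographic area | −0.1216 | −0.1721 | −0.2732 | none |

The negative sign for the solid angle is not special to this position. In that case $q_0F''/F'=q_0/[2(1-q_0)]$ and $1-q_0=(r-3)^2(r+6)/r^3$, so

$$
\mathcal D_\Omega=\frac{2(r-3)\,\mathcal Q}{r^6(r+6)},\qquad \mathcal Q=r^4+r^3-18r^2-54r-108 .
$$

If $\mathcal Q\le0$, which includes $3<r\le4$, the coefficient is negative for every $\zeta$. Otherwise, $2-s^2\ge s^2$ and $\mathcal Q<r^2(r^2+r-18)$ give

$$
\zeta_c>\frac{r^2(r+6)(r^2+r+12)}{36(r-2)(r^2+r-18)} .
$$

With $r=4+v$ and $v>0$, the numerator minus four times the denominator is

$$
v^5+27v^4+146v^3+16v^2+1632v+4544>0 .
$$

Hence $\zeta_c>4$. For all $\zeta\le4$, all $r>3$ and all inclinations, the solid angle of the shadow decreases at second order in the spin.

The mechanism is clearest at large distance, where

$$
\mathcal D_F=\frac{4F''(0)}{F'(0)}\,\frac1{r^2}+O(r^{-3}). \tag{4.20}
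$$

The ratio $F''(0)/F'(0)$ equals $1$, $1/2$ and $0$ for the three rows of Table 2. Photon dynamics supplies the displacement $2j$ of the shadow, and in this sense $\zeta$ enters through the impact parameters, as observed in Ref. [16]. The displacement becomes a change of area at order $r^{-2}$ only because it moves the shadow into a region of different magnification. The size and even the sign of this term are set by the projection.

## 5 Conclusions

The shadow of the rotating Hořava black hole can be controlled without a Carter constant. The radial force is monotonic in $\sin^2\theta$, and the potential has a single minimum at each latitude. These two facts enclose the true shadow between two separable ones for all spins up to extremality, and they turn the approximation of Ref. [16] into a rigorous lower bound.

At infinity, the second-order cancellation of the LV factor is exact, while the fourth-order coefficient acquires the positive correction in Eq. (4.8). The anomalous increase holds for the exact geodesic flow within the physical range $\zeta\le4$. At finite distance, the second-order coefficient is given by Eq. (4.16) for every radius $r>3$ and every rotationally symmetric camera. In the physical range, the second-order increase of the stereographic area is absent from the solid angle.

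The analysis is restricted to $\zeta\ge1$, and the statement about the solid angle concerns second order in $a$. The condition in Eq. (4.11) is sufficient but is not claimed to be sharp. The exact boundary of the anomalous region remains to be determined, and Eq. (3.4) brackets it by one-dimensional integrals.

## Appendix A: Convexity and comparison of the radial potentials

### A.1 Proof of Eq. (2.9)

Let $h=\Delta/r$, $D=r\partial_r$ and $\partial_\sigma=\Delta\partial_r=hD$. Since $h=r-2+a^2/r$,

$$
D^2h=h+2,\qquad (Dh)^2=(h+2)^2-4a^2,\qquad Dh\ge h>0 . \tag{A.1}
$$

For a positive function $Z(r)$, define $G_Z=(Z-2\ell)/\sqrt{hZ}$. Equation (2.3) is then the convex combination

$$
U=\frac1\zeta\big(\Delta+4r+G_{4r}^2\big)+\Big(1-\frac1\zeta\Big)\big(a^2u+G_X^2\big). \tag{A.2}
$$

Here $\partial_\sigma^2(\Delta+4r)=\Delta\,\partial_r[2(r+1)\Delta]>0$. It remains to prove that $\partial_\sigma^2G_Z^2\ge0$ for $Z=4r$ and $Z=X$.

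Put $k=DZ/Z$ and $\beta=Dk/k$. The function $G=G_Z$ is a linear combination of $G_\pm=h^{-1/2}Z^{\pm1/2}$, which obey $\partial_\sigma G_\pm=\frac12(-Dh\pm hk)G_\pm$. Differentiating again and using Eq. (A.1) shows that both satisfy

$$
\partial_\sigma^2G=h\beta\,\partial_\sigma G+\tfrac14\big[4(1-a^2)+(k^2-1)h^2+2h\beta\,Dh\big]G .
$$

It follows that

$$
\tfrac12\partial_\sigma^2G^2=\big(\partial_\sigma G+\tfrac12h\beta G\big)^2+\tfrac14\big[4(1-a^2)+(k^2-1)h^2+h\beta(2Dh-h\beta)\big]G^2 . \tag{A.3}
$$

This is nonnegative if $k\ge1$ and $0\le\beta\le2$.

For $Z=4r$ one has $k=1$ and $\beta=0$. For $Z=X$, Eq. (2.7) gives

$$
DX-X=2r^3-2a^2u-\frac{2a^4(1-u)}r\ge0,
$$

$$
3DX-D^2X=2a^2(2-u)r-\frac{4a^4(1-u)}r\ge0 .
$$

The first inequality gives $k\ge1$. The second, together with $Dk=D^2X/X-k^2$, gives $\beta\le3-k\le2$. Finally, $X$ is a sum of powers of $r$ with nonnegative coefficients. The Cauchy-Schwarz inequality then gives $(DX)^2\le X\,D^2X$, so $\beta\ge0$. This proves Eq. (2.9).

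### A.2 Proof of Eq. (4.9)

On the axis $X=r(h+2)^2$, and Eq. (2.5) becomes

$$
U_{\rm in}=V(h,X)=\frac{(X-2\ell)^2}{hX}+\frac{\ell^2(h+4)}{\zeta X}.
$$

At fixed $\ell$ this does not increase with $\zeta$, so it suffices to take $\zeta=4$.

Given $a$ and $r>r_+$, one has $X>4$. There is thus a radius $r_1>1$ in the $a=1$ geometry with the same $X$. Its value $h_1=r_1-2+1/r_1$ satisfies $h_1\ge h$. Otherwise $r_1+1/r_1<r+1/r$, so that $r_1<r$ and $r_1(h_1+2)^2<X$, a contradiction.

For every $\hat h\in[h,h_1]$, one has $X\ge(\hat h+2)^2\ge\max(8\hat h,\,4+4\hat h)$. Hence $X-2\ell\ge|\ell|\hat h/2$ for $-16\le\ell\le2$, and

$$
X\,\partial_hV(\hat h,X)=\frac{\ell^2}4-\frac{(X-2\ell)^2}{\hat h^2}\le0 .
$$

Therefore $V(h,X)\ge V(h_1,X)\ge K_*(\ell)$. Taking the infimum over $r$ proves Eq. (4.9).

## Appendix B: Coefficients of the spin expansion

### B.1 The inner area

For bounded $\lambda$ and small $a$, the unique minimum of $U_{\rm in}$ lies near $r=3$ and is nondegenerate, so it depends analytically on the parameters. Put $\nu=a^2\lambda^2$ and $\xi=1/h-1$, and substitute $r=\varrho-a^2/\varrho-a^4/\varrho^3+O(a^6)$ with $\varrho=h+2$ into $V$. For $\xi=O(a)$,

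$$
U_{\rm in}=k_0-18\xi_0\xi+(9+k_2)\xi^2-10\xi^3+11\xi^4+O(a^5),
$$

where

$$
k_0=27-4\ell-3a^2-\frac{a^4}3+\Big(1+\frac{a^2}9\Big)\frac{4\ell^2+5\nu}{27},
$$

$$
\xi_0=\frac{2\ell+a^2}9-\frac{4\ell^2+2\nu}{243},\qquad k_2=\frac{8\ell^2-5\nu}{81}.
$$

The minimum is $K_{\rm in}=k_0-(9-k_2)\xi_0^2-10\xi_0^3-14\xi_0^4+O(a^5)$.

With $\kappa=a^2s^2$, the edge of $\mathcal S_{\rm in}$ is $b^2=27+g(x)$. The terms of $g$ of orders one to four are

$$
\begin{aligned}
g_1&=4jx,\\
g_2&=-3a^2-\kappa+\frac{5\kappa-8j^2}{27}x^2,\\
g_3&=\frac{4a^2j}9x+\frac{32j^3-24\kappa j}{729}x^3,\\
g_4&=-\frac{4a^4}9+\frac{a^2(9\kappa-28j^2)}{243}x^2-\frac{48j^4-44j^2\kappa+4\kappa^2}{6561}x^4 .
\end{aligned}
$$

Lagrange inversion in $B=b^2$ gives

$$
\frac{\mathcal A_{\rm in}}\pi=27+\sum_{n\ge1}\frac1{n!}\,\partial_B^{\,n-1}\,\overline{g^n}\,\Big|_{B=27}.
$$

The bar denotes the average over $\psi$ at $x=\sqrt B\cos\psi$, so that $\overline{x^2}=B/2$ and $\overline{x^4}=3B^2/8$. Odd orders vanish. The second order is $\overline{g_2}+\frac12\partial_B\overline{g_1^2}=-3a^2+\frac32\kappa$. Since $\partial_B^3\overline{g_1^4}=0$, the fourth order is

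$$
\overline{g_4}+\tfrac12\partial_B\overline{(g_2^2+2g_1g_3)}+\tfrac12\partial_B^2\overline{g_1^2g_2}=\frac23j^4-\frac{j^2(12a^2+37\kappa)}{54}+\frac{19\kappa^2+48a^2\kappa-96a^4}{216}.
$$

These are Eqs. (4.1) and (4.2).

### B.2 The constant $\gamma$

On the critical Schwarzschild ray, $z=3/r$ obeys $(dz/d\chi)^2=\frac13-z^2+\frac23z^3$. The solution with $z(0)=0$ is [20]

$$
1-z=\frac{6\tau}{(1+\tau)^2},\qquad \tau=(2-\sqrt3)\,e^{-\chi}. \tag{B.1}
$$

Define $M_n=\int_0^\infty(1-z^n)\sin2\chi\,d\chi$. Then $M_0=0$, and one integration by parts gives $\gamma=M_6$. The orbit equation implies

$$
\frac{d^2z^n}{d\chi^2}=\frac{n(n-1)}3z^{n-2}-n^2z^n+\frac{n(2n+1)}3z^{n+1},
$$

in which the three coefficients sum to zero. Multiplying by $\sin2\chi$ and integrating twice by parts gives, for $n\ge1$,

$$
2-4M_n=\frac{n(n-1)}3M_{n-2}-n^2M_n+\frac{n(2n+1)}3M_{n+1}.
$$

The cases $n=1,\dots,5$ yield in turn

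$$
M_2=2-3M_1,\quad M_3=\frac35,\quad M_4=\frac{5-2M_1}7,\quad M_5=\frac{3+10M_1}{14},\quad M_6=\frac{3+18M_1}{22}.
$$

Expanding Eq. (B.1) in powers of $\tau$ and integrating term by term gives

$$
M_1=12\sum_{n\ge1}\frac{(-1)^{n-1}n\,(2-\sqrt3)^n}{n^2+4},
$$

which proves Eq. (4.7).
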